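# A short proof of the gluing formula for Donaldson invariants along surfaces of genus 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Muñoz's formula for the Donaldson series of a connected sum along a surface of genus 2. The shape of the formula comes from a nilpotent operator on a four-dimensional space, and its exponents from the Dehn twist along a $(-2)$-sphere. The same operator gives the finite type theorem.

## 1. Introduction

The Donaldson series of a connected sum along a surface of genus 2 was computed by Muñoz [M1], following his preprint [M0]. Morgan and Szabó [MS] treated the related case of surfaces of self-intersection $\pm1$. Muñoz extended the formula to every genus in [M2], assuming that the sum has simple type, and proved that assumption in [M3] using the ring structure of Floer homology. Our aim is to obtain the theorems of [M1] with much less computation.

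Closed four-manifolds will be smooth, connected and oriented, with $b^+-b_1$ odd. Homology has rational coefficients unless we say otherwise. For $w\in H^2(X;\mathbb Z)$, the Donaldson invariant $D^w_X$ is a linear function on
$$\mathbb A(X)=\mathrm{Sym}^*(H_0(X)\oplus H_2(X))\otimes\Lambda^*H_1(X),$$
where $H_i(X)$ has degree $4-i$. It is supported in degrees congruent to $2d_0$ modulo 8, with $d_0=-w^2-\frac32(1-b_1+b^+)$.

Write $x$ for the point class and $Q$ for the intersection form. If $D^w_X((x^2-4)z)=0$ for all $z$, then $X$ has *simple type*, and we put $\mathbb D^w_X(z)=D^w_X((1+\frac x2)z)$. For $b_1=0$ and $b^+>1$, the condition is independent of $w$ (see [KM]).

**Proposition 1** (Kronheimer–Mrowka [KM]). *If $X$ has simple type, $b_1=0$ and $b^+>1$, there are finitely many characteristic classes $K_i$ (the basic classes) and non-zero rationals $a_i$ such that, for all $w$,*
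$$\mathbb D^w_X(e^\alpha)=e^{Q(\alpha)/2}\sum a_{i,w}\,e^{K_i\cdot\alpha},\qquad a_{i,w}=(-1)^{(K_i\cdot w+w^2)/2}a_i .$$
*A connected embedded surface $R$ of genus $g\ge1$, with non-torsion class and $R^2\ge0$, satisfies $2g-2\ge R^2+|K_i\cdot R|$.*

**Definition 2.** A pair $(X,\Sigma)$ is **permissible** if $\Sigma\subset X$ is an embedded surface of genus 2 with $\Sigma^2=0$, and $w\cdot\Sigma$ is odd for some $w\in H^2(X;\mathbb Z)$. For such $w$ we put $D^{(w,\Sigma)}_X=D^w_X+D^{w+\Sigma}_X$. We write $X=X^o\cup_YA$, where $A=\Sigma\times D^2$ is a tubular neighbourhood and $Y=\Sigma\times S^1$.

The two summands of $D^{(w,\Sigma)}_X$ are supported in different degrees, so their sum determines both.

**Definition 3.** The **connected sum along $\Sigma$** of two permissible pairs is $X=X_1\#_\Sigma X_2=X_1^o\cup_YX_2^o$, glued by any identification of the boundary circle bundles which preserves the orientation of $\Sigma$ and reverses that of the fibre.

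Such an identification extends over the disc bundles. So we can write $X_1=X_1^o\cup_YA$ and $X_2=A\cup_YX_2^o$ with $A\cup_YA=\Sigma\times S^2$. If $b_1(X_i)=0$, then $b_1(X_i^o)=b_1(X)=0$ and $b^+(X)=b^+(X_1)+b^+(X_2)+3$.

We use one letter $w$ for classes on $X$, $X_1$, $X_2$ which are odd on $\Sigma$ and agree on each $X_i^o$. Let $\mathcal H\subset H_2(X)$ consist of the classes whose intersection with $Y$ is a multiple of $[S^1]$. The main theorem is the following.

**Theorem 4** ([M1, Theorem 6]). *Let $(X_1,\Sigma_1)$ and $(X_2,\Sigma_2)$ be permissible and of simple type, with $b_1=0$ and $b^+>1$. Write*
$$\mathbb D^w_{X_1}(e^\alpha)=e^{Q(\alpha)/2}\sum a_{i,w}e^{K_i\cdot\alpha},\qquad \mathbb D^w_{X_2}(e^\alpha)=e^{Q(\alpha)/2}\sum b_{j,w}e^{L_j\cdot\alpha}.$$
*Then $X=X_1\#_\Sigma X_2$ has simple type. Let $D\mapsto(D_1,D_2)$ be a linear map $\mathcal H\to H_2(X_1)\oplus H_2(X_2)$ such that $D_i$ agrees with $D$ on $X_i^o$ and $D^2=D_1^2+D_2^2$. For suitable homology orientations and all $D\in\mathcal H$,*
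$$\mathbb D^w_X(e^{tD})=e^{Q(tD)/2}\sum_\pm\ \sum_{K_i\cdot\Sigma=L_j\cdot\Sigma=\pm2}\mp32\,a_{i,w}b_{j,w}\,e^{t(K_i\cdot D_1+L_j\cdot D_2\pm2\Sigma\cdot D)} .$$

The simple type assertion is a case of the next theorem. Its first part is [M1, Theorem 9], and its second part appears in [M0] and [M3].

**Theorem 5.** *Let $(X,\Sigma)$ be permissible and $w\cdot\Sigma$ odd. Then $D^w_X((x^2-4)^2z)=0$ for all $z$. If $b_1(X)=0$, then $D^w_X((x^2-4)z)=0$ for all $z$. For $b^+=1$ the invariants are those of metrics with a long neck along $Y$.*

We need one example. In an elliptic $K3$ surface with fibre $f$, smooth the union of a section and two fibres. This gives a surface of genus 2 and square 2. Blowing up two of its points gives a permissible pair $(B,\Sigma)$, in which $f$ and the exceptional spheres $E_1,E_2$ each meet $\Sigma$ once. Two vanishing cycles on each of the two fibres form a basis $c_1,\dots,c_4$ of $H_1(\Sigma;\mathbb Z)$. We frame $\Sigma$ so that their vanishing discs meet $Y$ in curves $c_j\times\mathrm{pt}$.

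Let $C=B^o\cup_YB^o$ be glued by complex conjugation on $S^1$. The discs $E_i\cap B^o$ double to disjoint spheres $\sigma_1,\sigma_2\subset C$ with $\sigma_i^2=-2$ and $\sigma_i\cdot\Sigma=1$. Put $K=\sigma_1+\sigma_2+2\Sigma$.

For completeness we also derive the companion formula for classes outside $\mathcal H$. Using the same $Y$ throughout, form $\tilde X_1=X_1^o\cup_YB^o$ and $\tilde X_2=B^o\cup_YX_2^o$, and extend $w$ over $B^o$ by a multiple of $f$. Given $D\in H_2(X)$, cap off its two halves by cycles in the two copies of $B^o$, obtaining $D_i\in H_2(\tilde X_i)$. The two caps together form a class $D_C\in H_2(C)$. We require $K\cdot D_C=0$, which holds for the caps used in [M1].

**Theorem 6** ([M1, Theorem 10]). *Let $(X_i,\Sigma_i)$ be permissible with $b_1=0$. Then $X$, $\tilde X_1$ and $\tilde X_2$ have simple type. Denote the basic classes and coefficients of the last two by $\tilde K_i,\tilde a_{i,w}$ and $\tilde L_j,\tilde b_{j,w}$. For suitable homology orientations and all $D,D_1,D_2$ as above,*
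$$\mathbb D^w_X(e^{tD})=e^{Q(tD)/2}\sum_\pm\ \sum_{\tilde K_i\cdot\Sigma=\tilde L_j\cdot\Sigma=\pm2}\mp\tfrac12\,\tilde a_{i,w}\tilde b_{j,w}\,e^{t(\tilde K_i\cdot D_1+\tilde L_j\cdot D_2)} .$$

The proof of Theorem 4 in [M1] computes the Floer homology of $Y$ by the Dostoglou–Salamon theorem [DS], proves that a spectral sequence degenerates, and obtains a universal matrix from four test cases. The entries of the matrix come from a vanishing theorem, a manifold with two different splittings, and a wall-crossing calculation. Simple type needs a second spectral sequence and further examples.

We keep the general gluing theorem, the manifolds $B$ and $C$, and the flat connections on $\Sigma\times S^2$. The rest is replaced by two observations.

- The class $\Sigma$ acts on a space of dimension at most four, and $B$ exhibits three eigenvalues. A non-zero nilpotent operator commutes with $\Sigma$, so one eigenvalue is double. This gives simple type, and the formula up to two universal power series.
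- The Dehn twist along $\sigma_1$ forces these series to be multiples of $e^{\pm2u}$.

We have not found these two steps in the literature. Several surrounding ideas are borrowed. The facts that $H_1(\Sigma)$ annihilates pieces with $b_1=0$, and that flat connections give the lowest pairings, are used in [M0], [M1] and [M2]. Deducing simple type from the permissibility of $X$ itself is from [M0]. Gluing through a one-dimensional eigenspace is the mechanism of the excision theorem in [KM2]. Reflections in spheres constrain a universal formula in [FS]. We quote no result of [M0]–[M3] that is specific to $\Sigma\times S^1$.

## 2. Gluing theory

Fix an oriented link $\gamma\subset Y$ and a line bundle on $Y$ pulled back from one of odd degree $m$ on $\Sigma$.

A **left piece** is a compact connected oriented four-manifold $P$ with $\partial P=Y$, such that $P\cup_YA$ has $b^+-b_1$ odd. It carries an extension of the line bundle, a 2-cycle $D_P$ with boundary $\gamma$, and a homology orientation. A **right piece** $P'$ is defined in the same way with $(-Y,-\gamma)$. The manifold $P\cup_YP'$ inherits a class $w$, a class $D=D_P+D_{P'}$, and a homology orientation which does not depend on the cycles. The integer $k=D\cdot\Sigma$ depends only on $\gamma$.

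Let $HF_*(Y)$ be the complex instanton Floer homology for $U(2)$-connections with the given determinant. We use the determinant one gauge group enlarged by the class in $H^1(Y;\mathbb Z/2)$ dual to $\Sigma$, and we retain only the grading modulo 2. The following is the general gluing theorem, stated for our $Y$.

**Proposition 7** (Fukaya [F], Braam–Donaldson [BD]; reviewed in [M3, §§2–3]).

1. *The Floer complex $(CF_*(Y),\partial_0)$ deforms to a complex $CF_*(Y)\otimes\mathbb C[[t]]$ with differential $\partial_0+t\partial_1+\cdots$, where $\partial_1$ induces $\mu(\gamma)$ on $HF_*(Y)$. Its homology is denoted $HFF_*(Y,\gamma)$.*
2. *A left piece and $z\in\mathbb A(P)$ define $\phi(P,z)\in HFF_*(Y,\gamma)$. A right piece and $z'\in\mathbb A(P')$ define $\phi(P',z')\in HFF_*(-Y,-\gamma)$. There is a $\mathbb C[[t]]$-bilinear pairing with*
$$\langle\phi(P,z),\phi(P',z')\rangle=D^{(w,\Sigma)}_{P\cup P'}(zz'e^{tD}),$$
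*where a long neck is used if $b^+=1$. With empty link and cycles this is ordinary Floer gluing, in which $\mu(c)\phi(P,z)=\pm\phi(P,cz)$ for $c\in H_1(Y)$.*

By additivity of the index and our condition on $b^+-b_1$, the grading can be normalised so that $\phi(P,z)$ has the parity of $\deg z$ for every left piece.

Let $M$ be the moduli space of stable rank two bundles on $\Sigma$ with fixed odd determinant. It is a smooth intersection of two quadrics in $\mathbb{CP}^5$ [N1]. So it is simply connected, with torsion-free homology and Betti numbers $1,0,1,4,1,0,1$. The class $2\mu(\Sigma)$ generates $H^2(M;\mathbb Z)$, and $\mu:H_1(\Sigma)\to H^3(M)$ is an isomorphism [N2]. Since $M$ has degree 4, we have $\langle\mu(\Sigma)^3,[M]\rangle=\pm\frac12$.

**Lemma 8.**

1. *The even and odd parts of $HF_*(Y)$ each have dimension at most 4.*
2. *For $S=A\cup_YA=\Sigma\times S^2$, the invariant $D^{(w,\Sigma)}_S$ is supported in degrees $6,10,14,\dots$. In degree 6 it is $z\mapsto\langle\mu(z),[M]\rangle$, up to an overall sign.*

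*Proof.* A projectively flat connection on $Y$ is irreducible on $\Sigma$, so its holonomy along $S^1$ is $\pm1$. Our gauge group identifies the two signs. Thus the critical set of the Chern–Simons functional is $M$. It is non-degenerate in the sense of Bott, because $H^1(Y;\mathrm{ad})=H^1(\Sigma;\mathrm{ad})$.

By [S], $M$ has a Morse function with four critical points of even index and four of odd index. The usual Morse–Bott perturbation, by a small multiple of a holonomy function approximating it on $M$, gives a Floer complex with four generators of each parity. This proves 1. (Equality holds by [DS], but we do not need it.)

The moduli spaces on $S$ for $w$ and $w+\Sigma$ have dimension $6-2p_1$, where $p_1$ is even, and they are empty for $p_1>0$. The value $p_1=0$ occurs only for $w$. For any metric it gives the flat connections pulled back from $\Sigma$. These form a copy of $M$, which is regular because $H^2(S;\mathrm{ad})=0$. This proves 2. ∎

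Choose the homology orientations of the two copies of $A$, and a product $\theta=cc'$ of two classes in $H_1(\Sigma)$, so that
$$D^{(w,\Sigma)}_S(\Sigma^3)=-\tfrac12,\qquad D^{(w,\Sigma)}_S(\theta)\ne0,\qquad D^{(w,\Sigma)}_S(\Sigma^2)=D^{(w,\Sigma)}_S(\Sigma\theta)=0. \tag{1}$$
The last two equalities hold because the degrees are 4 and 8. By Poincaré duality on $M$, any $c\neq0$ can be used in $\theta$.

We now work over the field $\mathcal F=\mathbb C((t))$. For a left piece $P$ and $z\in\mathbb A(P)$ of even degree, let $zP$ denote the function
$$(P',z')\longmapsto D^{(w,\Sigma)}_{P\cup P'}(zz'e^{tD}).$$
Let $V$ be the $\mathcal F$-span of all these functions, and write $\langle v,P'\rangle$ for the value of $v\in V$ at $(P',1)$. By Proposition 7, $V$ is a subquotient of $HFF_{\rm even}(Y,\gamma)\otimes\mathcal F$. The dimension of homology can only increase on setting $t=0$, so Lemma 8 gives
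$$\dim V\le4. \tag{2}$$

The classes $\Sigma$, $x$ and $\theta$ act on these functions by multiplying $z'$. This has the same effect as multiplying $z$, so they preserve $V$. The three operators commute, and $\theta^2=0$. If $b_1(P)=0$, then $c$ vanishes in every $P\cup P'$, so $\theta P=0$. Likewise $\langle\theta V,P'\rangle=0$ if $b_1(P')=0$.

Suppose that $(Z,\Sigma)$ is permissible and of simple type, with $b_1=0$ and $b^+>1$. By Proposition 1, its basic classes take the values $2$, $-2$ or $0$ on $\Sigma$. We split its series accordingly:
$$\mathbb D^w_Z(e^\alpha)=G^Z_+(\alpha)+G^Z_-(\alpha)+G^Z_0(\alpha).$$
Put $\lambda_\pm=kt\pm2$ and $\lambda_0=-kt$. The next lemma is a rewriting of Proposition 1 (compare [M1, Proposition 3]).

**Lemma 9.** *Replacing $w$ by $w+\Sigma$ leaves $G^Z_\pm$ unchanged. If $Z=P\cup_YP'$, then for every polynomial $p$ over $\mathcal F$,*
$$\langle p(\Sigma)P,P'\rangle=p(\lambda_+)G^Z_+(tD)+p(\lambda_-)G^Z_-(tD)+i^{-d_0}p(\lambda_0)G^Z_0(itD). \tag{3}$$
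*In particular, $\lambda_j$ is an eigenvalue of $\Sigma$ on $V$ whenever $G^Z_j(tD)\neq0$.*

*Proof.* Replacing $w$ by $w+\Sigma$ multiplies the coefficient of a basic class $\kappa$ by $(-1)^{1+\kappa\cdot\Sigma/2}$, and changes $d_0$ by 2 modulo 4. For degree reasons,
$$D^w_Z(e^\alpha)=\tfrac12\big(\mathbb D^w_Z(e^\alpha)+i^{-d_0}\mathbb D^w_Z(e^{i\alpha})\big).$$
Adding the same identity for $w+\Sigma$ gives
$$D^{(w,\Sigma)}_Z(e^\alpha)=G^Z_+(\alpha)+G^Z_-(\alpha)+i^{-d_0}G^Z_0(i\alpha).$$
For $\alpha=tD+s\Sigma$, the three terms depend on $s$ through the factors $e^{\lambda_+s}$, $e^{\lambda_-s}$ and $e^{\lambda_0s}$. Differentiating at $s=0$ gives (3). For the last assertion, take $p$ to be the minimal polynomial of $\Sigma$ times the linear factors vanishing at the other two $\lambda$'s. ∎

On $B$ we take $w=mf$. The invariants of the $K3$ surface and the blow-up formula [KM], [FS] show that $B$ has simple type and that, for a suitable homology orientation, $\mathbb D^w_B(e^\alpha)=e^{Q(\alpha)/2}\cosh(E_1\cdot\alpha)\cosh(E_2\cdot\alpha)$. Hence
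$$G^B_\pm(\alpha)=\tfrac14e^{Q(\alpha)/2\pm(E_1+E_2)\cdot\alpha},\qquad G^B_0(\alpha)=\tfrac12e^{Q(\alpha)/2}\cosh\big((E_1-E_2)\cdot\alpha\big). \tag{4}$$

From now until the proof of Theorem 6, $\gamma$ is a union of parallel circles $\mathrm{pt}\times S^1$ representing $k[S^1]$. The corresponding discs make $A$ into a left or a right piece. Since $S^1$ bounds in $B^o$, we can make $B^o$ into a piece as well.

**Proposition 10.**

1. *$V=V_+\oplus V_-\oplus V_0$, where $V_j$ is the generalised eigenspace of $\Sigma$ for $\lambda_j$. The dimensions are $1,1,2$.*
2. *$\theta V$ is a line in $V_0$, and $\ker\theta=V_+\oplus V_-\oplus\theta V$.*
3. *$x^2-4$ vanishes on $\ker\theta$, and $(x^2-4)^2$ vanishes on $V$.*

*Proof.* By (4) and Lemma 9 for $B=B^o\cup_YA$, the three distinct elements $\lambda_+,\lambda_-,\lambda_0$ are eigenvalues of $\Sigma$. The operator $\theta$ is non-zero, since $\langle\theta A,A\rangle\ne0$ by (1). It is nilpotent and commutes with $\Sigma$, so $\Sigma$ has a multiple eigenvalue. By (2), $V$ is therefore the sum of three generalised eigenspaces, two lines and a plane. The operator $\theta$ vanishes on the lines. On the plane, its kernel and image are the same line $\theta V$.

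It follows that $\Sigma\theta A=\lambda\,\theta A$, where $\lambda$ is the double eigenvalue. Pair this equation with $A$ and put $t=0$. By (1), $\lambda$ has zero constant term, so $\lambda=\lambda_0$. This proves 1 and 2.

Let $\pi_j$ be the projection onto $V_j$, which is a polynomial in $\Sigma$. Since $\theta B^o=0$, the vectors $\pi_jB^o$ lie in the three lines $V_+$, $V_-$, $\theta V$. The operator $x$ acts on each line by a scalar. By (3) and (4) we have $\langle\pi_jB^o,A\rangle\neq0$, while $\langle(x^2-4)\pi_jB^o,A\rangle=0$ because $B$ has simple type. So each scalar has square 4, and $x^2-4$ vanishes on $\ker\theta$.

Finally, $\theta(x^2-4)V=(x^2-4)\theta V=0$, so $x^2-4$ maps $V$ into $\ker\theta$. ∎

## 3. Proof of Theorems

*Proof of Theorem 5.* Write $X=X^o\cup_YA$ and take $m=w\cdot\Sigma$. Any integral class $D$ is represented by a surface meeting $A$ in parallel discs. So Proposition 10 gives
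$$D^{(w,\Sigma)}_X\big((x^2-4)^2z\,e^{tD}\big)=\langle(x^2-4)^2zX^o,A\rangle=0$$
for every monomial $z$ of even degree in $x$ and $H_1(X^o)$. The elements $zD^n$ span the even part of $\mathbb A(X)$, which proves the first assertion. If $b_1(X)=0$, then $zX^o\in\ker\theta$, and one factor $x^2-4$ suffices. ∎

*Proof of Theorem 4.* The pair $(X,\Sigma)$ is permissible and $b_1(X)=0$, so $X$ has simple type by Theorem 5.

*Step 1: a product formula.* Let $D\in\mathcal H$ be integral, and represent it by a surface meeting $Y$ in $\gamma$. The restrictions of $D$ and $w$ make $X_1^o$ and $X_2^o$ into pieces. Capping with $A$ gives classes $D_i'\in H_2(X_i)$ with $D^2=(D_1')^2+(D_2')^2$. It also gives the class $w$ on $X_i$ up to a multiple of $\Sigma$, an ambiguity which does not affect $G_\pm^{X_i}$.

By Proposition 10, $\pi_0X_1^o$ lies in $\theta V$, so it pairs to zero with $X_2^o$. By (3), this says
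$$G_0^X(tD)=0. \tag{5}$$

The other two projections are $\pi_\pm=p_\pm(\Sigma,kt)$, where
$$p_\pm(\Sigma,u)=\pm\frac{(\Sigma-u\pm2)(\Sigma+u)^2}{16(1\pm u)^2}.$$
Hence $\langle\pi_\pm A,A\rangle=g_\pm(kt)$, for the power series
$$g_\pm(u)=D^{(w,\Sigma)}_S\big(p_\pm(\Sigma,u)\,e^{u[S^2]}\big),$$
which do not depend on $k$. By (1),
$$g_\pm(0)=\pm\tfrac1{16}D_S^{(w,\Sigma)}(\Sigma^3\pm2\Sigma^2)=\mp\tfrac1{32}.$$
So $h_\pm=1/g_\pm$ are power series with $h_\pm(0)=\mp32$.

The line $V_\pm$ is spanned by $\pi_\pm A$. Pairing with $A$ identifies the coefficient in
$$\pi_\pm X_1^o=h_\pm(kt)\,\langle\pi_\pm X_1^o,A\rangle\;\pi_\pm A .$$
Now pair with $X_2^o$ and apply (3) to $X$, $X_1$ and $X_2$. The result is
$$G^X_\pm(tD)=h_\pm(kt)\,G^{X_1}_\pm(tD_1')\,G^{X_2}_\pm(tD_2'). \tag{6}$$

*Step 2: the series $h_\pm$.* Apply Step 1 to $C=B\#_\Sigma B$. For $\alpha$ in the span of $\Sigma,\sigma_1,\sigma_2$, put
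$$u=\alpha\cdot\Sigma,\qquad a=\alpha\cdot\sigma_1,\qquad b=\alpha\cdot\sigma_2 .$$
These are coordinates on the span, because the intersection matrix has determinant 4.

The capping discs can be taken disjoint from $E_1$ and $E_2$, so $D\cdot\sigma_j=D_1'\cdot E_j+D_2'\cdot E_j$. Therefore (4), (5) and (6) give
$$16\,e^{-Q(\alpha)/2}\,\mathbb D^w_C(e^\alpha)=h_+(u)\,e^{a+b}+h_-(u)\,e^{-a-b}. \tag{7}$$
This holds for $\alpha=tD$ with $D$ integral, and hence as an identity of formal power series in $u,a,b$.

The Dehn twist along the $(-2)$-sphere $\sigma_1$ is a diffeomorphism of $C$ which acts by $\alpha\mapsto\alpha+(\alpha\cdot\sigma_1)\sigma_1$, that is,
$$(u,a,b)\longmapsto(u+a,\,-a,\,b).$$
It fixes $w$, which is dual to $m$ times the double of $f\cap B^o$, a surface disjoint from $\sigma_1$. It preserves the homology orientation, since $\sigma_1^\perp$ contains a maximal positive subspace. So it preserves (7). Setting $u=0$ and comparing the coefficients of $e^{\pm b}$, we get $h_\pm(0)e^{\pm a}=h_\pm(a)e^{\mp a}$. Thus
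$$h_\pm(a)=\mp32\,e^{\pm2a}. \tag{8}$$

*Step 3: conclusion.* Equations (5), (6) and (8) give the required formula with $D_i'$ in place of $D_i$. Since both classes agree with $D$ on $X_i^o$, we have $D_i=D_i'+r_i\Sigma$. The condition on squares gives $k(r_1+r_2)=0$. When $k\ne0$, the exponents $K_i\cdot D_1+L_j\cdot D_2$ are therefore the same for the two choices.

By rescaling, the formula holds for all $D\in\mathcal H$ with $D\cdot\Sigma\ne0$. Such classes exist, because $S^1$ bounds rationally in both $X_i^o$. The coefficient of each power of $t$ on either side is a polynomial in $D$, so the formula holds on all of $\mathcal H$. ∎

*Proof of Theorem 6.* Simple type follows from Theorem 5. By (4), (6) and (8),
$$G^C_\pm(\alpha)=\mp2\,e^{Q(\alpha)/2\pm K\cdot\alpha} \tag{9}$$
on the subspace $\mathcal H\subset H_2(C)$.

We extend (9) as in [M1]. The vanishing discs double to $(-2)$-spheres $S_1,\dots,S_4$, which are orthogonal to $K$ and span a complement of $\mathcal H$. Each $S_j$ meets a torus $T_j=c_j'\times S^1$ once, where $c_j'$ is a curve meeting $c_j$ once. With $S_j\cdot T_j=1$, both $T_j$ and $S_j+T_j$ are non-torsion classes represented by tori of square zero. By Proposition 1, all basic classes vanish on $S_j$. So (9) holds on $H_2(C)$.

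Now let $\gamma=D\cap Y$. Assume first that the cycles are integral and that $\gamma$ has non-zero image $c\in H_1(\Sigma)$. Choose $c'$ with $D_S^{(w,\Sigma)}(cc')\neq0$. In ordinary Floer homology, $\mu(\gamma)$ is then non-zero on the even class $\phi(A,1)$ and on the odd class $\phi(A,c')$. Hence the even homology of $(HF_*(Y),\mu(\gamma))$ has dimension at most $4-1-1=2$.

This also bounds the rank of $HFF_{\rm even}(Y,\gamma)$, as one sees by splitting the complex of Proposition 7 into summands $\mathbb C[[t]]$ and $\mathbb C[[t]]\xrightarrow{t^n}\mathbb C[[t]]$. So $\dim V\le2$. By (9) and Lemma 9, $V$ is the sum of two eigenlines of $\Sigma$, with eigenvalues $\lambda_\pm$.

Since $\lambda_0$ is not an eigenvalue, $G^X_0(tD)=0$. The components of $X_1^o$ and $B^o$ in each eigenline are proportional. Pairing them with $X_2^o$ and $B^o$ gives
$$G^X_\pm(tD)\,G^C_\pm(tD_C)=G^{\tilde X_1}_\pm(tD_1)\,G^{\tilde X_2}_\pm(tD_2).$$
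The formula follows from (9), since $K\cdot D_C=0$ and $D^2+D_C^2=D_1^2+D_2^2$.

Finally, the allowed triples $(D,D_1,D_2)$ form a vector space. Some of them have $c\neq0$, since every loop in $Y$ bounds rationally in all four pieces and a cap can be corrected by a multiple of $\Sigma$. Rescaling and polynomiality give the general case, as in Step 3. ∎

## References

[BD] P. J. Braam and S. K. Donaldson, *Fukaya–Floer homology and gluing formulae for polynomial invariants*, The Floer Memorial Volume, Progr. Math. 133, Birkhäuser, 1995, 257–281.

[DS] S. Dostoglou and D. Salamon, *Self-dual instantons and holomorphic curves*, Ann. of Math. 139 (1994), 581–640.

[F] K. Fukaya, *Floer homology for oriented 3-manifolds*, Adv. Stud. Pure Math. 20 (1992), 1–92.

[FS] R. Fintushel and R. Stern, *The blowup formula for Donaldson invariants*, Ann. of Math. 143 (1996), 529–546.

[KM] P. B. Kronheimer and T. S. Mrowka, *Embedded surfaces and the structure of Donaldson's polynomial invariants*, J. Differential Geom. 41 (1995), 573–734.

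[KM2] P. B. Kronheimer and T. S. Mrowka, *Knots, sutures, and excision*, J. Differential Geom. 84 (2010), 301–364.

[MS] J. W. Morgan and Z. Szabó, *Embedded genus 2 surfaces in four-manifolds*, Duke Math. J. 89 (1997), 577–602.

[M0] V. Muñoz, *Donaldson invariants for some glued manifolds*, arXiv:dg-ga/9511013.

[M1] V. Muñoz, *Donaldson invariants for connected sums along surfaces of genus 2*, arXiv:dg-ga/9702004.

[M2] V. Muñoz, *Gluing formulae for Donaldson invariants for connected sums along surfaces*, Asian J. Math. 1 (1997), 785–800; arXiv:dg-ga/9702002.

[M3] V. Muñoz, *Fukaya–Floer homology of $\Sigma\times S^1$ and applications*, J. Differential Geom. 53 (1999), 279–326. Section numbers refer to arXiv:math/9804081.

[N1] P. E. Newstead, *Stable bundles of rank 2 and odd degree over a curve of genus 2*, Topology 7 (1968), 205–215.

[N2] P. E. Newstead, *Characteristic classes of stable bundles of rank 2 over an algebraic curve*, Trans. Amer. Math. Soc. 169 (1972), 337–345.

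[S] S. Smale, *On the structure of manifolds*, Amer. J. Math. 84 (1962), 387–399.
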